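\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^n_+}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\n}{\nabla}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\kato}[1]{\|#1\|_{\mathcal K}}

\title{\bf Exponentially many solutions for the Nirenberg problem on half spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We count the conformal metrics with scalar curvature $K$ and minimal boundary on the half sphere $\Sp$, $n\ge5$. Suppose that the restriction of $K$ to the boundary has a nondegenerate critical point $z$ at which $K$ and its outer normal derivative are positive and the Hessian has two simple positive eigenvalues. We prove that the number of solutions with energy at most $E$ grows at least exponentially in $E$. The hypothesis is local and $C^2$-open, and it involves no symmetry, pinching or small parameter. The solutions are closed necklaces of bubbles shrinking to $z$. The bubbles carry tails of much smaller bubbles, whose lengths record an arbitrary binary word. The necklaces can be glued onto any nondegenerate solution. For generic such $K$ this yields a continuum of solutions that are singular only at $z$.

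\begin{center}{\bf AMS subject classification: 35J61, 35B33, 35B44, 58J05.}\end{center}

\tableofcontents

\section{Introduction and statement of the results}

Given a function $K$ on the round sphere $(\mathbb S^n,g_0)$, $n\ge3$, the Nirenberg problem asks for a metric $u^{4/(n-2)}g_0$ with scalar curvature $K$. After multiplying $K$ by a dimensional constant, one has to solve
\[
(\mathcal{NP})\qquad -\Delta_{g_0}u+\tfrac{n(n-2)}4u=Ku^{\frac{n+2}{n-2}},\quad u>0\quad\text{in }\mathbb S^n .
\]
There may be no solution \cite{KW}. In dimensions $3$ and $4$ the solutions form a compact set for generic positive $K$, and they are counted by index formulas \cite{BC,SZ,Li1}. In higher dimensions blow up with bounded energy is generically isolated simple \cite{MM}, but Chen and Lin \cite{CL} showed that the energy need not be bounded. Infinitely many solutions have been constructed for curvatures that are periodic in $\R^n$ \cite{Li1,LWX} and, starting with Wei and Yan \cite{WY}, for curvatures with a manifold of critical points; see \cite{JP} for a recent account. Multiplicity results for nearly constant $K$ are proved in \cite{ABE}.

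On the half sphere one asks in addition that the boundary be minimal. We consider the resulting problem together with its subcritical approximations,
\[
(\mathcal P_\e)\qquad
\begin{cases}
-\Delta_{g_0}u+\frac{n(n-2)}4u=Ku^{\frac{n+2}{n-2}-\e},\quad u>0&\text{in }\Sp,\\
\partial_\nu u=0&\text{on }\partial\Sp,
\end{cases}
\]
and we write $(\mathcal P)$ for the geometric case $\e=0$. Here $\nu$ is the outer normal. Let $K_1$ be the restriction of $K$ to $\partial\Sp$.

For $n=3$ the solution set of $(\mathcal P)$ is generically compact \cite{Li2,DMOA}. For $n\ge5$, Ahmedou and Ben Ayed \cite{AB1} discovered that the boundary produces non simple blow up. Let $z$ be a nondegenerate critical point of $K_1$ with $\partial_\nu K(z)>0$. They proved that each nondegenerate critical point of the Kirchhoff--Routh type function
\begin{equation}\label{KR0}
\frac12\sum_{i=1}^mD^2K_1(z)(\xi_i,\xi_i)+\sum_{i<j}|\xi_i-\xi_j|^{2-n}
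\end{equation}
gives solutions of $(\mathcal P_\e)$ with $m$ bubbles collapsing at $z$ as $\e\to0$. They also solved $(\mathcal P)$ under pinching conditions \cite{AB2} and classified blow up with bounded energy \cite{AB3}.

The size of the bubbles in these clusters is set by $\e$, and the clusters disappear at $\e=0$. In fact, for $n\ge5$, $n\ne6$, and generic positive $K$, solutions of $(\mathcal P)$ with bounded energy cannot blow up \cite[Theorem 1.4]{AB3}. The counting function
\[
\mathcal N_K(E):=\#\Big\{u\text{ solves }(\mathcal P):\ \int_{\Sp}Ku^{\frac{2n}{n-2}}\le E\Big\}
\]
is then generically finite, and one would like to know how fast it grows. We show that a single boundary point can force exponential growth. Our assumption is the following.

\medskip
\noindent$(H)$\quad $K\in C^2(\overline{\Sp})$, and $K_1$ has a nondegenerate critical point $z$ such that $K(z)>0$, $\partial_\nu K(z)>0$, and $D^2K_1(z)$ has at least two simple positive eigenvalues.

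\begin{thm}\label{t:1}
Let $n\ge5$ and assume $(H)$. There is $c>0$ such that
\[
\mathcal N_K(E)\ge e^{cE}\qquad\text{for all large }E .
\]
\end{thm}

\begin{remark}
\begin{enumerate}
\item Condition $(H)$ is open in $C^2$, and $K$ may change sign away from $z$. Taking for $z$ the minimum point of $K_1$, we see that $(H)$ holds for an open and dense subset of the positive functions with $\partial_\nu K>0$.
\item If the identity is the only conformal transformation that preserves $K$, then distinct solutions define non isometric metrics.
\item On $\Sp=\{x_{n+1}>0\}$ the function $2+x_1$ is excluded by the Kazdan--Warner identity. For every small $t>0$, the function $2+x_1-tx_{n+1}+t\sum_{j=2}^njx_j^2$ satisfies $(H)$ at $z=-e_1$.
\item We prove no upper bound for $\mathcal N_K$. Our construction needs two positive directions in order to close a loop, so it does not cover Hessians with only one positive eigenvalue.
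\end{enumerate}
\end{remark}

Theorem \ref{t:1} follows from a more precise statement, which also allows a residual mass. A solution $\omega$ of $(\mathcal P)$ is \emph{nondegenerate} if the linearized Neumann problem at $\omega$ has trivial kernel. By a \emph{boundary bubble} we mean one of the standard solutions of $(\mathcal P)$ with $K$ replaced by the constant $K(z)$. Its energy is $S_nK(z)^{(2-n)/2}$, where $S_n$ depends only on $n$.

\begin{thm}\label{t:2}
Let $n\ge5$, assume $(H)$, and let $\omega$ be zero or a nondegenerate solution of $(\mathcal P)$. There is $c>0$ such that, for every large integer $M$, Problem $(\mathcal P)$ has at least $e^{cM}$ solutions $u$ with the following properties, uniformly as $M\to\infty$.
\begin{itemize}
\item[(i)] There are boundary bubbles $U_1,\dots,U_M$, centered at distance $O(M^{-\frac{n-2}{n-4}})$ from $z$, such that $u=(1+o(1))(\omega+\sum_iU_i)$ uniformly on $\overline{\Sp}$.
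\item[(ii)] $u\to\omega$ in $C^2_{\rm loc}(\overline{\Sp}\setminus\{z\})$, and
\[
\int_{\Sp}Ku^{\frac{2n}{n-2}}=(1+o(1))\,M\,S_n\,K(z)^{\frac{2-n}2}.
\]
\end{itemize}
\end{thm}

The map $u\mapsto u^{-\frac{n+2}{n-2}}(-\Delta_{g_0}u+\frac{n(n-2)}4u)$, defined on positive $C^{4,\alpha}$ functions with $\partial_\nu u=0$, is Fredholm of index zero and proper on each set $\{m^{-1}\le u\le m\}$. By the Sard--Smale theorem, all solutions of $(\mathcal P)$ are therefore nondegenerate for a residual set of $K$ in $C^{2,\alpha}$. For such $K$ we obtain the following picture.

\begin{cor}\label{c:3}
Let $n\ge5$, assume $(H)$, and suppose that all solutions of $(\mathcal P)$ are nondegenerate. Then the solution set has no isolated point in $C^2_{\rm loc}(\overline{\Sp}\setminus\{z\})$. Its closure contains a continuum of positive solutions on $\overline{\Sp}\setminus\{z\}$ with $\int u^{2n/(n-2)}=\infty$.
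\end{cor}

Our solutions persist for small $\e$, which gives a count for the problem studied in \cite{AB1}.

\begin{thm}\label{t:4}
Let $n\ge5$ and assume $(H)$. There is $c>0$ such that, for all small $\e>0$, Problem $(\mathcal P_\e)$ has at least $\exp\big(c\,\e^{-(n-4)/(n-2)^2}\big)$ solutions.
\end{thm}

We now describe the method. Near $z$ a boundary bubble is pushed along $\n K_1$, is driven to concentrate by $\partial_\nu K>0$, and is attracted by the other bubbles. We place $N$ bubbles, the \emph{hosts}, on a small closed curve around $z$. They behave like an elastic loop stretched by $\n K_1$. Near each host there is an equilibrium for a much smaller bubble, a \emph{satellite}, which can in turn hold a smaller one. A satellite is too small to affect the other hosts. However, the force exerted by $\n K_1$ on a bubble does not depend on its size, and the satellite transmits this force to its host. A host with a tail of $w_k-1$ satellites thus acts as a single bubble of \emph{weight} $w_k$.

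The weights serve two purposes. Their local averages can be tuned so that the loop has a nondegenerate equilibrium, which for a general Hessian we obtain by rounding an equilateral triangle. Their fluctuations remain free, and this gives $2^{N-1}$ choices.

Several tools come from earlier work. The balance between $\partial_\nu K$, $D^2K_1$ and the interaction is the one found in \cite{AB1}, and the tails are relatives of the towers in \cite{CL}. Using the number of bubbles as the large parameter is due to \cite{WY}. Balanced networks of peaks appear in \cite{AMPW}. Rings without symmetry are analyzed by Fourier methods in \cite{dPWY} and in the work of Li, Wei and Yang described in \cite{JP}. Our reduction is pointwise, as in \cite{Pre}, and splits the equation into a system, as in gluing schemes \cite{dPKW}. Local Pohozaev identities serve as reduced equations, as in \cite{PWY}. To our knowledge the use of tails as weights is new, and so is an exponential lower bound for a fixed curvature with finitely many critical points.

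Section 2 introduces the configurations and the finite dimensional reduction. Section 3 expands the reduced equations, and Section 4 studies a weighted analogue of \eqref{KR0}. The main results are proved in Section 5. The appendix contains some potential estimates and a Liouville theorem for the infinite chain.

\section{Analytical framework and preliminaries}

\subsection{Notation}

Put $s=n-2\ge3$, $\g=s/2>1$ and $p=\frac{n+2}{n-2}$. Multiplying $u$ by a constant, we may assume $K(z)=1$. Stereographic projection from $-z$, followed by even reflection, turns $(\mathcal P)$ into
\begin{equation}\label{eq}
-\Delta u=Ku^p,\quad u>0\ \text{ in }\R^n,\qquad u\text{ even in }x_n,\qquad u=O(|x|^{-s}).
\end{equation}
Now $z=0$, and $K$ is bounded, Lipschitz, even in $x_n$, and $C^2$ on $\{x_n\ge0\}$. By elliptic regularity, weak solutions of \eqref{eq} give classical solutions of $(\mathcal P)$. We identify $\R^{n-1}$ with $\{x_n=0\}$ and write $\n'$ for the gradient in $x_1,\dots,x_{n-1}$. Let $G(x)=|x|^{-s}/(s|\mathbb S^{n-1}|)$ and
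\[
U_{a,\mu}(x)=\frac{c_0\mu^\g}{(\mu^2+|x-a|^2)^\g},\qquad c_0=(n(n-2))^{\frac{n-2}4},\qquad U=U_{0,1},
\]
so that $U_{a,\mu}=G*U_{a,\mu}^p$. If $\omega\ne0$, then $\omega$ is comparable to $U$. Set $\kappa_0=c_0\int U^p=s|\mathbb S^{n-1}|c_0^2$ and
\[
Q=\frac{\int U^{p+1}}{(p+1)\kappa_0}\,\n'^2K(0),\qquad
b=-\frac{\int|x_n|U^{p+1}}{(p+1)\kappa_0}\,\partial_{x_n}K(0^+).
\]
By $(H)$ we have $b>0$ and, after a rotation,
\begin{equation}\label{Q}
Q=\operatorname{diag}(q_1,\dots,q_{n-1}),\qquad q_1>q_2>0,\qquad q_\alpha\notin\{0,q_1,q_2\}\ \text{ for }\alpha\ge3 .
\end{equation}
We use the Kato norm $\kato V=\sup_x\int|V(y)||x-y|^{-s}dy$. It is invariant under $V\mapsto\mu^{-2}V((\cdot-a)/\mu)$.

\subsection{Necklaces with tails}

Let $N$ be a large odd integer, and put
\begin{equation}\label{scales}
R=N^{-\frac s{s-2}},\quad d=R/N,\quad T=NR;\qquad\text{then}\quad R^2=T^s=Td,\quad R^{2-s}=N^s .
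\end{equation}
All three quantities tend to zero. They will be the diameter, the spacing and the tension of the necklace.

Fix $\Lambda>1$. A \emph{necklace} consists of hosts $U_k=U_{a_k,\mu_k}$ and integer weights $w_k$, $k\in\Z/N\Z$, where $a_k=Ry_k\in\R^{n-1}$, $\mu_k=R^2m_k$, and
\[
\Lambda^{-1}\le m_k\le\Lambda,\qquad1\le w_k\le\Lambda,\qquad|y_k|\le\Lambda,\qquad|y_{k+1}-y_k|\le\Lambda/N .
\]
We also require that the projection of $y_k$ on the $(x_1,x_2)$-plane have modulus at least $\Lambda^{-1}$ and a polar angle $\vartheta_k$ satisfying
\[
\vartheta_{k+N}=\vartheta_k+2\pi,\qquad(\Lambda N)^{-1}\le\vartheta_{k+1}-\vartheta_k\le\Lambda/N .
\]
Constants may depend on $n,K,\omega,\Lambda$. The symbols $O$, $o$ and $\asymp$ refer to $N\to\infty$ and are uniform in all indices and parameters.

Let $\Gamma_k\subset\R^n$ be the half hyperplane of polar angle $(\vartheta_k+\vartheta_{k+1})/2$. If $|j-k|$ denotes the cyclic distance, then
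\begin{equation}\label{geo}
|a_j-a_k|\asymp d|j-k|,\qquad\operatorname{dist}(a_j,\Gamma_k)\ge cd(1+|j-k|).
\end{equation}

To the host $k$ we attach a \emph{tail} of $w_k-1$ satellites $U_j=U_{a_j,\mu_j}$, $a_j\in\R^{n-1}$. The first is the \emph{child} of the host, and each further one is the child of the previous one. Let $I$ be the set of all hosts and satellites, and let $\cT_i$ consist of $i$ and its descendants. Thus $|\cT_k|=w_k$. For a satellite $j$ with parent $i$ and host $k$, put
\[
\ell_j=(\mu_i^2+|a_j-a_i|^2)^{1/2},\qquad\e_j=\frac{(\mu_i\mu_j)^\g}{\ell_j^s},\qquad g_j=R+\mu_i^{1/(\g-1)} .
\]
We determine $(a_j,\mu_j)$ from parameters $(\alpha_j,\xi_j)\in\R\times\R^{n-1}$, with $|\alpha_j|,|\xi_j|\le r_0$, by the equations
\begin{equation}\label{sat}
\g\e_j=b(1+\alpha_j)\mu_j,\qquad f_j:=s\e_j\frac{a_j-a_i}{\ell_j^2}=|\cT_j|\,Qa_k+g_j\xi_j .
\end{equation}
Here $r_0>0$ is fixed so that $2r_0\le\min\{1,|Qy_k|\}$ for all necklaces. A necklace with such tails is called a \emph{configuration}.

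For $i\in I$ let $\rho_i=\theta\mu_i^{1-1/s}$ and $B_i=B(a_i,\rho_i)$. For hosts, $\rho_k\asymp d$. We fix $\theta>0$ so small that no ball $B(a_k,4\rho_k)$ meets any $\Gamma_j$. Note that $\mu_i=o(\rho_i)$.

\begin{lem}\label{l:scales}
The equations \eqref{sat} determine $(a_j,\mu_j)$ uniquely and continuously. We have $\mu_i/R^s\to\infty$ for all $i\in I$. If $j$ is the child of $i$, then
\[
\mu_j=o(\mu_i),\quad\frac{\mu_j}{\ell_j}\asymp g_j,\quad U_i(a_j)\asymp\mu_j^{1-\g},\quad
c\mu_j^{1/s}\le\frac{\rho_j}{\ell_j}\asymp\Big(\frac{\mu_j}{\mu_i}\Big)^{1/2},\quad\ell_j=o(\rho_i).
\]
\end{lem}

\begin{proof}
Write $a_j-a_i=\mu_iv$ and $\langle v\rangle=(1+|v|^2)^{1/2}$, so that $\ell_j=\mu_i\langle v\rangle$. The first equation in \eqref{sat} reads
\[
\mu_j^{\g-1}=\g^{-1}b(1+\alpha_j)\mu_i^\g\langle v\rangle^{2\g}.
\]
Then $f_j=c(\alpha_j)\mu_i^{1/(\g-1)}\langle v\rangle^{2/(\g-1)}v$, with $c(\cdot)$ continuous and positive. The map $v\mapsto\langle v\rangle^{2/(\g-1)}v$ is a homeomorphism of $\R^{n-1}$, which proves the first assertion. By the same formulas and the choice of $r_0$,
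\[
\mu_j/\ell_j\asymp\mu_i^{\frac1{\g-1}}\langle v\rangle^{\frac{\g+1}{\g-1}}\asymp\mu_i^{\frac1{\g-1}}+|f_j|\asymp g_j .
\]
Inserting $\ell_j\asymp\mu_j/g_j$ into $\e_j\asymp\mu_j$ gives $\mu_j^{\g+1}\asymp\mu_i^\g g_j^s$. Hence
\[
\Big(\frac{\mu_j}{\mu_i}\Big)^{\g+1}\asymp\frac{R^s}{\mu_i}+\mu_i^{\frac{\g+1}{\g-1}},\qquad
\Big(\frac{\mu_j}{R^s}\Big)^{\g+1}\ge c\Big(\frac{\mu_i}{R^s}\Big)^\g .
\]
For hosts $\mu_k/R^s\asymp N^s$. Since tails have bounded length, induction gives $\mu_j/R^s\to\infty$ and $\mu_j=o(\mu_i)$.

Finally, $\e_j\asymp\mu_j$ means that $U_i(a_j)\asymp\mu_j^{1-\g}$ and $\ell_j\asymp\mu_i^{1/2}\mu_j^{1/2-1/s}$. So $\rho_j/\ell_j\asymp(\mu_j/\mu_i)^{1/2}$ and $\ell_j/\rho_i\asymp(\mu_j/\mu_i)^{1/2-1/s}$. Also $\mu_j^{1/s}\asymp(\mu_i\mu_j)^{1/2}/\ell_j\le(\mu_j/\mu_i)^{1/2}$.
\end{proof}

In particular the ball of a child lies in $B(a_i,o(\rho_i))$. Let $A_i=B_i\setminus B_j$ if $i$ has a child $j$, and $A_i=B_i$ otherwise. The sets $A_i$ and $\Omega:=\R^n\setminus\bigcup_kB_k$ partition $\R^n$, and $B_i=\bigcup_{l\in\cT_i}A_l$. Put
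\[
W=\omega+\sum_{i\in I}U_i,\qquad H=c_0\sum_{k=1}^N\frac{\mu_k^\g}{|x-a_k|^s},
\]
\[
\delta(x)=\min_{1\le k\le N}|x-a_k|,\qquad\Theta=N^s\Big(\frac d\delta\Big)^{s-1}.
\]
Since $N^2d=T$ and $(s-1)(p+1)>n$, we have
\begin{equation}\label{Theta}
\Theta^{p-1}=\frac{T^2}{\delta^2}\Big(\frac d\delta\Big)^{2-4/s},\qquad\int_{\{\delta\ge cd\}}\Theta^{p+1}\le CNT^n=o(T).
\end{equation}
On $B(0,CR)$ we have $\Theta\ge cN$, so $\omega=o(\Theta)$ there. We call a function $\eta$ \emph{negligible for $i$} if $|\eta|\le C$ and $\eta(a_i+\mu_i\,\cdot)\to0$ in $L^1_{\rm loc}(\R^n)$.

\begin{lem}\label{l:point}
\begin{itemize}
\item[(a)] If $|x-a_i|\ge\rho_i/2$, then $\sum_{l\in\cT_i}U_l=(1+o(1))c_0\mu_i^\g|x-a_i|^{-s}$.
\item[(b)] If $|x-a_k|\ge\rho_k/2$ for all hosts, then $\sum_{i\in I}U_i=(1+o(1))H$ and $H\le C\Theta$.
\item[(c)] On $B(a_i,2\rho_i)$ we have $W-\sum_{l\in\cT_i}U_l=O(\mu_i^{1-\g})$. If $j$ is the child of $i$, then $W-\sum_{l\in\cT_j}U_l=(1+o(1))U_i(a_j)$ on $B(a_j,2\rho_j)$.
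\item[(d)] $W\asymp U_i$ on $A_i$. For fixed $L$, the set $\{|x-a_i|\le L\mu_i,\ |x_n|\ge\mu_i/L\}$ lies in $A_i$ for large $N$, and $W/U_i\to1$ uniformly on it. Consequently $1_{A_i}W/U_i-1$ is negligible for $i$.
\end{itemize}
\end{lem}

\begin{proof}
The descendants $l$ of $i$ satisfy $\mu_l=o(\mu_i)$ and $|a_l-a_i|=o(\rho_i)$. This gives (a) and the first part of (b). If $a_k$ is the host nearest to $x$, then $|x-a_j|\ge c(\delta+d|j-k|)$ by \eqref{geo}. Hence $H\le CR^s\delta^{1-s}/d=C\Theta$.

For a host, the quantity in (c) is at most $C+C\sum_{l\ge1}R^s(ld)^{-s}\le CN^s\asymp\mu_k^{1-\g}$. Suppose the first claim of (c) holds for $i$, and let $j$ be its child. On $B(a_j,2\rho_j)$ the quantity for $j$ is $U_i+O(\mu_i^{1-\g})$. There $U_i=(1+o(1))U_i(a_j)$ because $\rho_j=o(\ell_j)$, and $U_i(a_j)\asymp\mu_j^{1-\g}\gg\mu_i^{1-\g}$. So (c) follows by induction.

On $A_i$, (a), (c) and Lemma \ref{l:scales} give
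\[
0\le\frac W{U_i}-1\le C\Big(\frac{\mu_i+|x-a_i|}{\rho_i}\Big)^s+C\Big(\frac{\rho_j}{|x-a_j|}\Big)^s+o(1),
\]
where the second term is absent if $i$ has no child $j$. On the set in (d) we have $|x-a_j|\ge\max\{\mu_i/L,\,|a_j-a_i|-L\mu_i\}\ge c_L\ell_j$. This proves (d).
\end{proof}

If $\omega\neq0$, we write $U_*=\omega$ and $I^*=I\cup\{*\}$; otherwise $I^*=I$. The coupling between the bubbles is measured by
\[
V=W^{p-2}\Big(W-\max_{i\in I^*}U_i\Big)+|K-1|\,W^{-1}\sum_{i\in I}U_i^p .
\]

\begin{lem}\label{l:kato}
We have $\kato V=o(1)$, $\kato{W^{p-1}}\le C$ and $G*W^p\le CW$.
\end{lem}

\begin{proof}
On $A_i$ we have $V\le CU_i^{p-1}(W/U_i-1+R)$. Lemmas \ref{l:point}(d) and \ref{l:pot}(iii) give $\kato{V1_{A_i}}=o(1)$. Each $B_k$ is a union of at most $\Lambda$ sets $A_i$, so Lemma \ref{l:pot}(ii) and \eqref{geo} give $\kato{V1_{\R^n\setminus\Omega}}=o(1)$.

On $\Omega$ we have
\[
V\le CW^{p-2}\sum_{i\in I}U_i\le C\Theta^{p-1}+C\omega^{p-1}\min\{1,\Theta/\omega\}.
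\]
The last term is absent if $\omega=0$. Otherwise its Kato norm is $o(1)$ by Lemma \ref{l:pot}(iii), since $\Theta=NR^{s-1}\delta^{1-s}\to0$ away from the origin.

For $t\ge cd$, the set $\{\delta\le2t\}$ is covered by the balls of radius $Ct$ centered at every $\lceil t/d\rceil$-th host. By Lemma \ref{l:pot}(ii), its indicator function has Kato norm $O(t^2)$. Summing over dyadic $t$ and using \eqref{Theta}, we get $\kato{\Theta^{p-1}1_\Omega}\le CT^2$. Thus $\kato V=o(1)$.

The same decomposition bounds $\kato{W^{p-1}}$. The last claim then follows from Lemma \ref{l:pot}(i), applied to each term of $W$.
\end{proof}

\subsection{Finite dimensional reduction}

Let $Z_0=x\cdot\n U+\g U$ and $Z_l=\partial_lU$ for $1\le l\le n-1$. By the nondegeneracy of the bubble \cite{BE}, they span the solutions of $-\Delta\phi=pU^{p-1}\phi$ that are even in $x_n$ and satisfy $|\phi|\le CU$. They are analytic, hence independent on every ball. So we can fix smooth functions $\chi_0,\dots,\chi_{n-1}$, even in $x_n$ and supported in $B(e_n,\frac12)\cup B(-e_n,\frac12)$, with $\int\chi_lZ_m=1$ if $l=m$ and $0$ otherwise. For $c_i=(c_{il})\in\R^n$ put
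\[
h_i=\mu_i^{-\g-2}\sum_lc_{il}\,\chi_l\Big(\frac{x-a_i}{\mu_i}\Big),\qquad h=\sum_{i\in I}h_i .
\]
By Lemma \ref{l:point}(d), $h_i$ is supported in $A_i$.

\begin{pro}\label{p:red}
For large $N$ and every configuration there are $c_i=o(1)$ and a function $u$, even in $x_n$, such that
\begin{equation}\label{proj}
u=G*\Psi,\qquad\Psi:=Ku^p+h,\qquad u=(1+o(1))W\ \text{ uniformly in }\R^n .
\end{equation}
For fixed $N$ and fixed weights, $c_i$ and $u\in C^1_{\rm loc}$ depend continuously on the configuration.
\end{pro}

\begin{proof}
For $i\in I^*$ let $X_i$ be the space of continuous functions $\phi$, even in $x_n$, such that $\phi/U_i$ has a limit at infinity, with norm $\sup|\phi|/U_i$. On the sphere, $G*$ becomes the Green operator of the conformal Laplacian. It therefore maps sets of even functions bounded by $CU_i^p$ to relatively compact subsets of $X_i$.

Consider first the single bubble $U$, with its space $X$. The operator
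\[
(\phi,c)\mapsto\Big(\phi-pG*(U^{p-1}\phi)-\sum_lc_lG*\chi_l,\ \big(\textstyle\int\chi_l\phi\big)_l\Big)
\]
is Fredholm of index zero on $X\times\R^n$. If $(\phi,c)$ is in its kernel, integrating the first component against $pU^{p-1}Z_m$ gives $c_m=0$. Then $\phi$ is a combination of the $Z_l$, so $\phi=0$. Hence the operator is invertible. By scaling, the same is true for each $U_i$, $i\in I$, with the same bound. If $\omega\ne0$, nondegeneracy shows that $\phi\mapsto\phi-pG*(K\omega^{p-1}\phi)$ is invertible on $X_*$.

We seek $u=\sum_{i\in I^*}u_i$, with $u_i=U_i+\phi_i$, solving the system
\begin{equation}\label{sys}
u_i=G*\Big(u_i^p+\frac{U_i}W\cR+h_i\Big)\quad(i\in I),\qquad u_*=G*\Big(Ku_*^p+\frac{U_*}W\cR\Big),
\end{equation}
where $\phi_i$ is orthogonal to the rescaled functions $\chi_l$ for $i\in I$, and
\[
\cR=K\Big(u^p-\sum_{i\in I^*}u_i^p\Big)+(K-1)\sum_{i\in I}u_i^p .
\]
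The sum of these equations is $u=G*\Psi$.

Suppose that $|\phi_i|\le U_i/2$ for all $i$. For any $l\in I^*$,
\[
\sum_iu_i(u^{p-1}-u_i^{p-1})=u^p-\sum_iu_i^p\le pu^{p-1}(u-u_l)\le CW^{p-1}(W-U_l),
\]
and every term of the first sum is nonnegative. Choosing $l$ so that $U_l(x)$ is largest, we obtain
\begin{equation}\label{R}
|\cR|+\sum_{i\in I^*}U_i\Big|\frac{\partial\cR}{\partial u_i}\Big|\le CVW .
\end{equation}

Use the norm $\max_i\|\phi_i\|_{X_i}$ and work in the ball of radius $\eta\le1/2$. By \eqref{R} and Lemma \ref{l:pot}(i), the map $\phi\mapsto G*(U_i\cR/W)\in X_i$ has size and Lipschitz constant at most $C\kato V$. The map $\phi\mapsto G*(u_i^p-U_i^p-pU_i^{p-1}\phi_i)$ has size at most $C\eta^2$ and Lipschitz constant at most $C\eta$. The same holds for $i=*$ with the factor $K$.

Let $\eta^2$ be the supremum of $\kato V$ over all configurations with $N$ hosts. Then $\eta=o(1)$ by Lemma \ref{l:kato}. After inverting the linear operators above, \eqref{sys} becomes a fixed point problem for a contraction of this ball. Its solution satisfies $|c_i|\le C\eta^2$.

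For fixed $N$ the right hand sides are bounded by $C_NU^p$. Continuity follows from compactness and the uniqueness of the fixed point.
\end{proof}

Note that $|\Psi|\le CW^p$ and that $K=1+O(R)$ on $A_i$. Hence, by Lemma \ref{l:point}(d),
\begin{equation}\label{negl}
1_{A_i}\,u^{p+1}/U_i^{p+1}-1\quad\text{and}\quad1_{A_i}\,\Psi/U_i^p-1\quad\text{are negligible for }i .
\end{equation}

\section{Asymptotic expansion of the balancing conditions}

For $1\le k<N$ let $\Sigma_k$ be the part of $B(0,4\Lambda R)$ between $\Gamma_0$ and $\Gamma_k$ that contains $a_1,\dots,a_k$. Let $\Sigma_N$ be the whole ball. For $i\in I$, satellites $j$ and hosts $k$, define
\begin{gather*}
E_i^0=\frac1{\kappa_0}\int_{B_i}h\,\big((x-a_i)\cdot\n u+\g u\big),\\
E_j=\frac1{\kappa_0}\int_{B_j}h\,\n'u,\qquad E_k=\frac1{\kappa_0}\int_{\Sigma_k}h\,\n'u .
\end{gather*}

\begin{lem}\label{l:zero}
For large $N$, if all these quantities vanish, then $h=0$ and $u$ solves \eqref{eq}.
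\end{lem}

\begin{proof}
Taking differences of the $E_k$, we see that $\int_{B_i}h\,\n'u=0$ for all $i\in I$. We argue along each tail, starting from its end. If $h_l=0$ for all descendants $l$ of $i$, then $h=h_i$ in $B_i$. By Lemma \ref{l:point}(d) and elliptic estimates, $\mu_i^\g u(a_i+\mu_i\,\cdot)\to U$ in $C^1$ on the supports of the $\chi_l$. The $n$ conditions on $B_i$ therefore read $(\mathrm{Id}+o(1))c_i=0$.
\end{proof}

For hosts put $\e_{jk}=(\mu_j\mu_k)^\g|a_j-a_k|^{-s}$. The function that replaces \eqref{KR0} is
\begin{equation}\label{KR}
\cF=\sum_{k=1}^N\Big(\frac{w_k}2Qa_k\cdot a_k-b\mu_k\Big)+\sum_{1\le j<k\le N}\e_{jk}.
\end{equation}

\begin{pro}\label{p:exp}
For every host $k$ and every satellite $j$,
\begin{align}
E_k^0&=\mu_k\frac{\partial\cF}{\partial\mu_k}+o(R^2),&E_k&=\sum_{l=1}^k\frac{\partial\cF}{\partial a_l}+o(T),\label{Ehost}\\
E_j^0&=b\mu_j(\alpha_j+o(1)),&E_j&=-g_j(\xi_j+o(1)).\label{Esat}
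\end{align}
\end{pro}

\begin{proof}
We use two Pohozaev identities. Here $\nu$ is the outer normal of the domain of integration, $\nu'$ is its component in $\R^{n-1}$, and $\oint$ is the integral over the boundary:
\begin{align}
\kappa_0E_i^0={}&-\oint\Big(\rho_i(\partial_\nu u)^2+\g u\,\partial_\nu u-\frac{\rho_i}2|\n u|^2\Big)\label{P1}\\
&+\frac1{p+1}\Big(\int_{B_i}(x-a_i)\cdot\n K\,u^{p+1}-\rho_i\oint Ku^{p+1}\Big),\notag\\
\kappa_0E_k={}&-\oint\Big(\partial_\nu u\,\n'u-\frac12|\n u|^2\nu'\Big)\label{P2}\\
&+\frac1{p+1}\Big(\int_{\Sigma_k}\n'K\,u^{p+1}-\oint Ku^{p+1}\nu'\Big).\notag
\end{align}
Suppose that $u$ is replaced by $A|x-a_i|^{-s}+v$, with $v$ harmonic in a ball centered at $a_i$. On such a ball the first terms on the right of \eqref{P1} and \eqref{P2} do not depend on the radius. Letting the radius tend to zero, one finds that they equal
\begin{equation}\label{res}
\g s|\mathbb S^{n-1}|A\,v(a_i)\qquad\text{and}\qquad s|\mathbb S^{n-1}|A\,\n'v(a_i),
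\end{equation}
respectively.

On $B_k$ we have $\n'K=\n'^2K(0)a_k+o(R)$, because $d=o(R)$. By \eqref{negl} and Lemma \ref{l:pot}(iii), for every $i\in\cT_k$,
\begin{equation}\label{weight}
\int_{B_i}u^{p+1}=|\cT_i|\int U^{p+1}+o(1),\qquad\frac1{p+1}\int_{B_i}\n'K\,u^{p+1}=\kappa_0|\cT_i|\,Qa_k+o(R).
\end{equation}

\medskip\noindent\emph{Step 1: the quantities $E_i^0$.}
Let $v_i=H$ if $i$ is a host. If $i$ is a satellite with parent $i'$, let $v_i=c_0\mu_i^\g|x-a_i|^{-s}+U_{i'}(a_i)$. On the annulus $\rho_i/2\le|x-a_i|\le2\rho_i$, Lemma \ref{l:point} gives
\[
u-v_i=o(\mu_i^{1-\g}),\qquad\rho_i^2|\Delta(u-v_i)|\le C\rho_i^2W^p\le C\mu_i^{2/s}\mu_i^{1-\g}.
\]
Hence $\n(u-v_i)=o(\mu_i^{1-\g}/\rho_i)$ on $\partial B_i$. Since $\rho_i^s\mu_i^{2-2\g}\asymp\mu_i$, replacing $u$ by $v_i$ changes the first term of \eqref{P1} by $o(\mu_i)$. By \eqref{res}, this term equals $\kappa_0\g\sum_{j\ne k}\e_{jk}+o(\mu_k)$ for a host $k$, and $\kappa_0\g\e_i+o(\mu_i)$ for a satellite $i$. Moreover,
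\begin{equation}\label{press}
\rho_i\oint_{\partial B_i}u^{p+1}\le C\rho_i^n\mu_i^{(1-\g)(p+1)}\le C\mu_i^{1+2/s}.
\end{equation}

On $B_i$ we have $(x-a_i)\cdot\n K=\partial_{x_n}K(0^+)|x_n|+O(R|x-a_i|)$. By \eqref{negl} and Lemma \ref{l:pot}(iii), the set $A_i$ contributes $-\kappa_0b\mu_i+o(\mu_i)$ to the volume term of \eqref{P1}. If $i$ has a child $j$, then $|x-a_i|\le2\ell_j$ on $B_j$. So $B_j$ contributes $O(\mu_j+R\ell_j)=O(\mu_j)=o(\mu_i)$, by Lemma \ref{l:scales}.

This proves the first formula in \eqref{Ehost}. With \eqref{sat}, it also proves the first formula in \eqref{Esat}.

\medskip\noindent\emph{Step 2: the quantities $E_k$ for hosts.}
Let $x\in\partial\Sigma_k$. In the ball $B(x,\delta(x)/4)$, Lemma \ref{l:point}(b) and \eqref{Theta} give $u-H=o(\Theta)$ and $|\Delta(u-H)|\le CT^2\Theta/\delta^2$. Therefore, on $\partial\Sigma_k$,
\[
|\n(u-H)|=o(\Theta/\delta),\qquad|\n H|\le C\Theta/\delta,\qquad u^{p+1}\le CT^2\Theta^2/\delta^2 .
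\]
By \eqref{geo}, $\delta\ge c(d+|x-a_l|)$ on $\Gamma_l$, while $\delta\asymp R$ on $\partial B(0,4\Lambda R)$. So, by \eqref{scales},
\[
\oint_{\partial\Sigma_k}\Theta^2/\delta^2\le CN^{2s}d^{s-1}+CN^2R^{s-1}\le CT .
\]
Thus the last term of \eqref{P2} is $o(T)$, and replacing $u$ by $H$ in the first term costs $o(T)$. The function $H$ is harmonic away from the hosts. By \eqref{res}, the first term is therefore
\[
\kappa_0\sum_{l=1}^k\sum_{j\ne l}s\e_{lj}\frac{a_j-a_l}{|a_j-a_l|^2}+o(T).
\]
By \eqref{weight} and \eqref{Theta}, the volume term is $\kappa_0\sum_{l\le k}w_lQa_l+o(NR)+o(T)$. Since $NR=T$, the second formula in \eqref{Ehost} follows.

\medskip\noindent\emph{Step 3: the quantities $E_j$ for satellites.}
Let $i$ be the parent of $j$ and $k$ its host. Because $\n G$ is odd, $\int_{B_j}\Psi\,\n G*(\Psi1_{B_j})=0$. Put $u^{\rm out}=G*(\Psi1_{\R^n\setminus B_j})$. Writing $h=\Psi-Ku^p$, we get
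\begin{equation}\label{P3}
\kappa_0E_j=\int_{B_j}\Psi\,\n'u^{\rm out}+\frac1{p+1}\Big(\int_{B_j}\n'K\,u^{p+1}-\oint_{\partial B_j}Ku^{p+1}\nu'\Big).
\end{equation}
By \eqref{press} and Lemma \ref{l:scales}, the boundary term is
\[
O(\mu_j^{1+2/s}/\rho_j)=O(\mu_j^{1+1/s}/\ell_j)=o(g_j).
\]
The term containing $\n'K$ is given by \eqref{weight}. We claim that
\begin{equation}\label{out}
\n u^{\rm out}(x)=\n U_i(a_j)+o(\mu_j^{1-\g}/\ell_j)\qquad\text{for }x\in B_j .
\end{equation}

The complement of $B_j$ is the union of $A_i$ and $\R^n\setminus B_i$. For $x\in B_j$ we have $\mu_i+|x-a_i|\asymp\ell_j$. So \eqref{negl} and Lemma \ref{l:pot}(iii) give
\[
\n G*(\Psi1_{A_i})(x)=\n U_i(x)+o(\mu_i^\g\ell_j^{-s-1}).
\]
Here $\mu_i^\g\ell_j^{-s}\asymp\mu_j^{1-\g}$. Since $\rho_j=o(\ell_j)$, we may replace $\n U_i(x)$ by $\n U_i(a_j)$ with an error of the same size.

Next fix $\bar x$ with $|\bar x-a_i|=\rho_i/2$. For $y\notin B_i$ we have $|x-y|^{1-n}\le C\rho_i^{-1}|\bar x-y|^{-s}$. By Lemmas \ref{l:kato}, \ref{l:point} and \ref{l:scales},
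\[
|\n G*(\Psi1_{\R^n\setminus B_i})(x)|\le C\rho_i^{-1}(G*W^p)(\bar x)\le C\rho_i^{-1}\mu_i^{1-\g}=o(\mu_j^{1-\g}/\ell_j).
\]
This proves \eqref{out}.

By \eqref{negl}, $\int_{B_j}\Psi=(1+o(1))\mu_j^\g\int U^p$ and $\int_{B_j}|\Psi|\le C\mu_j^\g$. So the first term of \eqref{P3} is $-\kappa_0f_j+o(\mu_j/\ell_j)$. Altogether $E_j=|\cT_j|Qa_k-f_j+o(g_j)$, and \eqref{sat} concludes the proof.
\end{proof}

\section{Critical points of the weighted Kirchhoff--Routh type functional}

Write $Y_k=a_k/d=Ny_k$ and $e_{ij}=(m_im_j)^\g|Y_i-Y_j|^{-s}$, with indices extended periodically to $\Z$. Define
\begin{equation}\label{SP}
S_k=\g\sum_{0<|j-k|<N/2}e_{kj}-bm_k,\qquad
P_k=\sum_{\substack{i\le k<j\\ j-i<N/2}}s\,e_{ij}\frac{Y_j-Y_i}{|Y_j-Y_i|^2}.
\end{equation}
The vector $P_k$ is the tension between the hosts $k$ and $k+1$. Since $N$ is odd, \eqref{scales} gives
\begin{equation}\label{G}
\cG_k:=\Big(\frac{\mu_k}{R^2}\frac{\partial\cF}{\partial\mu_k},\ \frac1T\sum_{l=1}^k\frac{\partial\cF}{\partial a_l}\Big)=\Big(S_k,\ P_k-P_0+\frac1N\sum_{l=1}^kw_lQy_l\Big).
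\end{equation}

The formulas \eqref{SP} also make sense for infinite chains, with $N=\infty$. Let $\zeta=\sum_{l\ge1}l^{-s}$, $\kappa=s\zeta b^{-s}$, and
\[
J(P)=\kappa|P|^{s-2}P,\qquad m(P)=\kappa|P|^s/b .
\]
For $P\ne0$ consider the \emph{uniform chain} $Y_k=kJ(P)$, $m_k=m(P)$. Since $m(P)/|J(P)|=|P|/b$, direct summation shows that it satisfies
\begin{equation}\label{unif}
S_k=0,\qquad P_k=P\qquad\text{for all }k\in\Z .
\end{equation}
The continuous limit of the equations $\cG_k=0$ is therefore
\begin{equation}\label{ode}
y'=J(P),\qquad P'=-w(t)Qy,\qquad t\in\R/\Z .
\end{equation}
For vectors in $\R^{n-1}$ we write $v\wedge\tilde v=v_1\tilde v_2-v_2\tilde v_1$.

\begin{pro}\label{p:loop}
There are a smooth function $w\ge2$ on $\R/\Z$ and a smooth solution $(y,P)$ of \eqref{ode} with the following properties.
\begin{itemize}
\item[(i)] $y\wedge P>0$, and $(y_1,y_2)$ winds once around the origin.
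\item[(ii)] The system $\psi'=DJ(P)\Pi$, $\Pi'=-wQ\psi$ has no nonzero solution on $\R/\Z$.
\end{itemize}
\end{pro}

\begin{proof}
For a finite measure $\nu$ on $(0,1)$ and $(y,P_0)\in H^1((0,1);\R^{n-1})\times\R^{n-1}$, put $P^\nu(t)=P_0-\int_{(0,t)}Qy\,d\nu$ and
\[
\Phi_\nu(y,P_0)=\Big(y'-J(P^\nu),\ y(1)-y(0),\ \int Qy\,d\nu\Big)\in L^2\times\R^{n-1}\times\R^{n-1}.
\]
The derivative of $\Phi_\nu$ is Fredholm of index zero. It is locally Lipschitz, uniformly for $\nu$ of bounded mass. For $\nu=w\,dt$, the zeros of $\Phi_\nu$ are the solutions of \eqref{ode}, and (ii) says that the derivative is invertible.

\medskip\noindent\emph{Step 1: a triangle.}
Let $v_1,v_2,v_3$ be the vertices, in counterclockwise order, of an equilateral triangle in the $(x_1,x_2)$-plane, with center $0$ and circumradius $r$. Put $\Delta_i=v_{i+1}-v_i$ and $\tau_i=\Delta_i/|\Delta_i|$, with indices modulo $3$. We take $\tau_1=e_1$. The numbers $\lambda_1=q_1/2-q_2/6$ and $\lambda_2=\lambda_3=q_2/3$ are positive. In this plane,
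\begin{equation}\label{mom}
\sum_iv_i\otimes v_i=\frac{3r^2}2\,\mathrm{Id},\qquad\sum_i\lambda_i\Delta_i\otimes\Delta_i=\frac{3r^2}2\operatorname{diag}(q_1,q_2).
\end{equation}
Every triple of vectors $\psi_i\in\R^{n-1}$ is uniquely of the form $\psi_i=\bar\psi+Lv_i$, where $L$ is an $(n-1)\times2$ matrix. So \eqref{mom} gives $\sum_i\lambda_i\Delta_i\cdot(\psi_{i+1}-\psi_i)=\sum_iQv_i\cdot\psi_i$ for all triples. This means that
\[
\lambda_i\Delta_i-\lambda_{i-1}\Delta_{i-1}=-Qv_i .
\]
Let $y$ start at the midpoint of a side and run along the side $\Delta_i$ with velocity $J(\lambda_i\Delta_i)$. This side takes the time $(\kappa\lambda_i^{s-1}|\Delta_i|^{s-2})^{-1}$. Since $s>2$, we can choose $r$ so that the total time is $1$. Let $\nu_\infty$ be the sum of the unit masses at the times $t_i$ with $y(t_i)=v_i$. We have found a zero of $\Phi_{\nu_\infty}$, with $P=\lambda_i\Delta_i$ on the $i$-th side.

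\medskip\noindent\emph{Step 2: nondegeneracy.}
An element of the kernel of the derivative is determined by its values $\psi_i$ at the times $t_i$. On the $i$-th side the variation $\Pi_i$ of $P$ is constant, and
\[
\psi_{i+1}-\psi_i=\lambda_i^{-1}\big(\mathrm{Id}+(s-2)\tau_i\otimes\tau_i\big)\Pi_i,\qquad\Pi_i-\Pi_{i-1}=-Q\psi_i .
\]
Put $\beta=\frac{s-2}{s-1}$. Then $(\psi_i)$ is a critical point of the quadratic form
\[
\sum_i\lambda_i\Big(|\psi_{i+1}-\psi_i|^2-\beta\big(\tau_i\cdot(\psi_{i+1}-\psi_i)\big)^2\Big)-\sum_iQ\psi_i\cdot\psi_i .
\]
By \eqref{mom}, this form equals $-3Q\bar\psi\cdot\bar\psi$ plus $3r^2/2$ times
\begin{align*}
&\sum_{\alpha\ge3}\big((q_1-q_\alpha)L_{\alpha1}^2+(q_2-q_\alpha)L_{\alpha2}^2\big)
-\Big[2\beta\lambda_1L_{11}^2+\frac{\beta\lambda_2}4(L_{11}+3L_{22})^2\Big]\\
&\qquad+\Big[(q_1-q_2)(L_{21}+L_{12})(L_{21}-L_{12})-\frac{3\beta\lambda_2}4(L_{21}+L_{12})^2\Big].
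\end{align*}
These blocks involve disjoint sets of variables. The first bracket is definite. The second has determinant $-(q_1-q_2)^2/4$ in the variables $L_{21}\pm L_{12}$. By \eqref{Q} the whole form is nondegenerate, so the derivative is invertible.

\medskip\noindent\emph{Step 3: rounding the corners.}
Choose smooth positive periodic functions $w^l$ such that $\nu_l=w^ldt\to\nu_\infty$ weakly. The linear maps $(y,P_0)\mapsto P^{\nu_l}$ are uniformly bounded into $L^\infty$. They converge in operator norm into $L^2$, because the unit ball of $H^1$ is compact in $C^0$. Hence, at the zero found above, $\Phi_{\nu_l}$ and its derivative converge to those of $\Phi_{\nu_\infty}$. By the inverse function theorem, $\Phi_{\nu_l}$ has a zero $(y^l,P_0^l)$ with invertible derivative, and these zeros converge to $(y,P_0)$.

Away from the times $t_i$, the tension $P^l$ converges uniformly to $P$, and $y\wedge P=\lambda_iv_i\wedge\Delta_i>0$ on the $i$-th side. Near $t_i$, the vector $P^l$ stays within $o(1)$ of the segment $[\lambda_{i-1}\Delta_{i-1},\lambda_i\Delta_i]$, on which $v_i\wedge\cdot$ is positive. So (i) holds for large $l$. In particular $P^l\ne0$, and the solution is smooth.

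Finally, the system and the properties (i) and (ii) are invariant under $(y,P,w)\mapsto(\lambda^{s-1}y,\lambda P,\lambda^{2-s}w)$. Taking $\lambda$ small, we get $w\ge2$.
\end{proof}

We fix such a triple $(y,P,w)$ and put $\bar w=\int_0^1w$. Given a large integer $M$, let $N$ be the odd integer with $N\le M/\bar w<N+2$, and put
\[
M_k=\Big\lfloor\frac M{\bar w}\int_0^{k/N}w\Big\rfloor .
\]
Then $2\le M_k-M_{k-1}\le C$. To each word $(o_1,\dots,o_{N-1})\in\{0,1\}^{N-1}$ we associate the weights
\begin{equation}\label{word}
w_k=(M_k+o_k)-(M_{k-1}+o_{k-1}),\qquad o_0=o_N=0 .
\end{equation}
Different words give different sequences of weights. All of them satisfy
\begin{equation}\label{avg}
1\le w_k\le C,\qquad\sum_{k=1}^Nw_k=M,\qquad\sum_{l=1}^kw_l=N\int_0^{k/N}w+O(1).
\end{equation}

We parametrize the hosts by $\mathbf x=(\psi_k,\upsilon_k)_{k\in\Z/N\Z}\in(\R^{n-1}\times\R)^N$, setting
\begin{gather*}
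y_k=y(k/N)+\psi_k,\qquad m_k=m(P(k/N))(1+\upsilon_k),\\
\|\mathbf x\|=\max_k\big(|\psi_k|+N|\psi_{k+1}-\psi_k|+|\upsilon_k|\big).
\end{gather*}
By Proposition \ref{p:loop}(i), there are $r_1>0$ and $\Lambda$ such that these hosts, with the weights \eqref{word}, form a necklace whenever $\|\mathbf x\|\le r_1$ and $N$ is large. We regard $\cG=(\cG_k)_{1\le k\le N}$ as a function of $\mathbf x$ with values in $(\R^n)^N$, equipped with the maximum norm.

\begin{pro}\label{p:disc}
Uniformly over all words, as $M\to\infty$,
\[
\cG(0)=o(1),\qquad\sup_{\|\mathbf x\|\le r_1}\|D^2\cG(\mathbf x)\|\le C,\qquad\|D\cG(0)^{-1}\|\le C .
\]
\end{pro}

\begin{proof}
For $0<j-i<N/2$ we have $|Y_j-Y_i|\asymp j-i$, and a variation $\mathbf x$ changes $Y_j-Y_i$ by at most $(j-i)\|\mathbf x\|$. So the terms of $S_k$ and their first two derivatives are $O(|j-k|^{-s})$, and those of $P_k$ are $O((j-i)^{-s-1})$. This gives the bound on $D^2\cG$. It also allows us to pass to the limit in these sums term by term.

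Let $\mathbf x=0$ and $k/N\to t$. Seen from the host $k$, the necklace converges to the uniform chain with tension $P(t)$. By \eqref{unif}, $S_k=o(1)$ and $P_k=P(k/N)+o(1)$ uniformly in $k$. By \eqref{avg} and summation by parts,
\[
\frac1N\sum_{l\le k}w_lQy(l/N)=\int_0^{k/N}wQy+o(1).
\]
Hence $\cG(0)=o(1)$, by \eqref{ode}.

The matrix $D\cG(0)$ is square. If the last bound fails, there is a sequence $M\to\infty$, with words and vectors $\mathbf x$, such that $\|\mathbf x\|=1$ and $D\cG(0)\mathbf x\to0$. Let $\Pi_k=DP_k(0)\mathbf x$, which is bounded. Along a subsequence, $\Pi_0$ converges and $\psi_k=\psi(k/N)+o(1)$ for a periodic Lipschitz function $\psi$. By \eqref{G} and \eqref{avg}, $\Pi_k=\Pi(k/N)+o(1)$, where $\Pi'=-wQ\psi$. The function $\Pi$ is periodic because $\Pi_N=\Pi_0$.

Take any sequence of indices $k$ with $k/N\to t$. Along a further subsequence, the pairs $(N(\psi_{k+l+1}-\psi_{k+l}),\upsilon_{k+l})$ converge for each $l\in\Z$. The limit is a bounded variation of the gaps and relative sizes of the uniform chain with tension $P(t)$. To first order it changes every $S_l$ by $0$ and every $P_l$ by $\Pi(t)$. Differentiating \eqref{unif} with respect to $P$, we see that the constant sequence
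\[
\big(DJ(P)\Pi,\ s\,P\cdot\Pi/|P|^2\big)(t)
\]
has the same property. By Lemma \ref{l:liou} the two sequences coincide. Hence, uniformly in $k$,
\[
N(\psi_{k+1}-\psi_k)=\big(DJ(P)\Pi\big)(k/N)+o(1),\qquad|\upsilon_k|\le C|\Pi(k/N)|+o(1).
\]
It follows that $\psi'=DJ(P)\Pi$. Proposition \ref{p:loop}(ii) gives $\psi=\Pi=0$. Then $\|\mathbf x\|\to0$, a contradiction.
\end{proof}

\section{Proof of the main results}

\subsection*{Proof of Theorems \ref{t:1} and \ref{t:2}}

\emph{Existence.} Fix a word and the corresponding weights \eqref{word}. For $0<r\le\min\{r_0,r_1\}$, let $\mathcal D$ be the compact convex set of parameters $(\mathbf x,(\alpha_j,\xi_j)_j)$ with $\|\mathbf x\|\le r$ and $|\alpha_j|,|\xi_j|\le r$. Each point of $\mathcal D$ defines a configuration of $M$ bubbles, and Proposition \ref{p:red} provides a function $u$. Consider the continuous map on $\mathcal D$ given by
\begin{gather*}
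\mathbf x\mapsto\mathbf x-D\cG(0)^{-1}\big(R^{-2}E_k^0,\ T^{-1}E_k\big)_{1\le k\le N},\\
\alpha_j\mapsto\alpha_j-\frac{E_j^0}{b\mu_j},\qquad\xi_j\mapsto\xi_j+\frac{E_j}{g_j}.
\end{gather*}
By \eqref{Ehost} and \eqref{G}, $(R^{-2}E_k^0,T^{-1}E_k)_k=\cG(\mathbf x)+o(1)$. Proposition \ref{p:disc} then shows that the first component has norm at most $Cr^2+o(1)$. By \eqref{Esat}, the other components are $o(1)$.

Fix $r$ with $Cr\le1/2$. For all large $M$ and all words, the map sends $\mathcal D$ into itself, so it has a fixed point by Brouwer's theorem. At this point all the quantities $E$ vanish. By Lemma \ref{l:zero}, $u$ solves \eqref{eq}.

\medskip\noindent\emph{Asymptotics.} Statement (i) follows from \eqref{proj}, since $R\asymp M^{-(n-2)/(n-4)}$. Outside a fixed neighborhood of the origin we have $\sum_{i\in I}U_i\le CNR^s|x|^{-s}$, and $NR^s\to0$. So $u\to\omega$ locally uniformly on $\overline{\Sp}\setminus\{z\}$, and in $C^2_{\rm loc}$ by Schauder estimates. By \eqref{weight} and \eqref{Theta},
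\[
\int_{\R^n}Ku^{p+1}=(1+o(1))M\int_{\R^n}U^{p+1}.
\]
Restricting to the half space and undoing the normalization $K(z)=1$, we obtain (ii), with $S_n=\int_{\R^n_+}U^{p+1}$.

\medskip\noindent\emph{Counting.} Take $\varrho=cd$ with $c$ so small that, in every necklace, $\varrho\le\rho_k$ and the balls $B(a_k,2\varrho)$ meet no $\Gamma_j$. By \eqref{weight}, \eqref{Theta} and Lemma \ref{l:point}(b), the measure $u^{p+1}dx$ gives mass $2S_nw_k+o(1)$ to $B(a_k,\varrho)$. It gives mass $o(1)$ to the part of $B(0,4\Lambda R)$ outside all these balls.

Suppose that two words give the same solution, with hosts $a_k$, $\tilde a_k$ and weights $w_k$, $\tilde w_k$. Then each ball $B(a_k,\varrho)$ meets exactly one ball $B(\tilde a_{k'},\varrho)$, and conversely. Comparing masses gives $w_k=\tilde w_{k'}$. The point $\tilde a_{k'}$ lies between $\Gamma_{k-1}$ and $\Gamma_k$, so the bijection $k\mapsto k'$ preserves the cyclic order. Hence the two sequences of weights differ by a cyclic shift.

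We have thus constructed at least $2^{N-1}/N$ different solutions. Since $N\ge M/\bar w-2$, Theorem \ref{t:2} holds with any $c<(\log2)/\bar w$. Theorem \ref{t:1} follows by taking $\omega=0$ and $M=\lfloor EK(z)^{(n-2)/2}/(2S_n)\rfloor$. \qed

\subsection*{Proof of Corollary \ref{c:3}}

Let $\mathcal S$ be the solution set of $(\mathcal P)$, which is not empty by Theorem \ref{t:1}. Let $\overline{\mathcal S}$ be its closure in the Fr\'echet space $C^2_{\rm loc}(\overline{\Sp}\setminus\{z\})$. By Theorem \ref{t:2}, each $\omega\in\mathcal S$ is a limit in this space of solutions whose energy tends to infinity. So $\overline{\mathcal S}$ is a nonempty perfect subset of a complete separable metric space, and it has the cardinality of the continuum.

On the other hand $\mathcal S$ is countable, because nondegenerate solutions are isolated in the separable space $C^2(\overline{\Sp})$. Let $u\in\overline{\mathcal S}\setminus(\mathcal S\cup\{0\})$. It solves the problem away from $z$, and it is positive by the maximum principle and Hopf's lemma. Suppose that $u\in L^{p+1}$. Since $p+1>n/(n-2)$, its even extension is a distributional solution across $z$, with right hand side in $L^{2n/(n+2)}$. It then belongs to $H^1$, and it is bounded by the Brezis--Kato argument. So $u\in\mathcal S$, a contradiction. \qed

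\subsection*{Proof of Theorem \ref{t:4}}

Take $\omega=0$ and assume $0<\e\le R^s$. We may again suppose that $K(z)=1$. With $\varpi=(2/(1+|x|^2))^\g$, the equation becomes $-\Delta u=K\varpi^\e u^{p-\e}$. The proof of Theorem \ref{t:2} changes in two places.

First, $R^s\le\mu_i\le1$ by Lemma \ref{l:scales}. So $N^{-C}\le u/\varpi\le N^C$ whenever $u\asymp W$, and $(u/\varpi)^{-\e}=1+O(\e\log N)$. In \eqref{sys} we add the term $K((u/\varpi)^{-\e}-1)u^p$ to $\cR$. Then \eqref{R} holds with $V$ replaced by $V+\e(\log N)W^{p-1}$, whose Kato norm is $o(1)$ by Lemma \ref{l:kato}. Thus Proposition \ref{p:red} and \eqref{negl} remain valid, with $\Psi=K\varpi^\e u^{p-\e}+h$.

Second, in \eqref{P1}, \eqref{P2} and \eqref{P3} the function $K$ is replaced by $K\varpi^\e$, and $p+1$ by $p+1-\e$. On $B(0,CR)$ we have $\n(K\varpi^\e)=\varpi^\e(\n K+O(\e R))$, so the estimates of these terms are unchanged. The identity \eqref{P1} acquires the additional term
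\[
\Big(\frac n{p+1-\e}-\g\Big)\int_{B_i}K\varpi^\e u^{p+1-\e}=O(\e),
\]
which is $o(\mu_i)$ by Lemma \ref{l:scales}. Hence Proposition \ref{p:exp} remains valid.

We therefore obtain $2^{N-1}/N$ solutions of $(\mathcal P_\e)$ whenever $N$ is large and $\e\le R^s=N^{-s^2/(s-2)}$. It remains to choose $M$ as large as this condition allows. \qed

\section{Appendix}

We prove here the potential estimates and the Liouville theorem used above.

\begin{lem}\label{l:pot}
\begin{itemize}
\item[(i)] $|G*(VU_{a,\mu})|\le C\kato V\,U_{a,\mu}$ for all $V$, $a$ and $\mu$.
\item[(ii)] Let $V_k$ be supported in $B(x_k,r)$, with $\kato{V_k}\le\eta$. Suppose that, for every $t\ge1$, each ball of radius $tr$ contains at most $C_0t$ of the points $x_k$. Then $\kato{\sum_kV_k}\le CC_0\eta$.
\item[(iii)] Let $|\eta_N|\le C$ and $\eta_N\to0$ in $L^1_{\rm loc}(\R^n)$. Then the following quantities tend to zero:
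\begin{gather*}
\kato{\eta_NU^{p-1}},\qquad\int|\eta_N|\big(U^p+(1+|x|)U^{p+1}\big),\\
\sup_x\,(1+|x|)^{n-1}\int\frac{|\eta_N(y)|U^p(y)}{|x-y|^{n-1}}\,dy .
\end{gather*}
\end{itemize}
\end{lem}

\begin{proof}
The triangle inequality gives the classical estimate
\[
G(x-y)G(y-x')\le CG(x-x')\big(G(x-y)+G(y-x')\big).
\]
Multiplying by $|V(y)|U_{a,\mu}^p(x')$ and integrating in $y$ and $x'$ proves (i).

For (ii), note that $\int|V_k|\le\eta r^s$. Given $x$, the points $x_k\in B(x,2r)$ contribute at most $2C_0\eta$. For $l\ge1$, the points with $2^lr\le|x-x_k|<2^{l+1}r$ contribute at most $CC_0\eta\,2^{l(1-s)}$. These bounds are summable.

For (iii), H\"older's inequality gives $\kato V\le C(\|V\|_{L^{n/3}}+\|V\|_{L^n})$. Since $U^{p-1}\le C(1+|x|)^{-4}$, the first two quantities tend to zero by dominated convergence. In the third, the region $|y-x|\ge(1+|x|)/2$ contributes at most $C\int|\eta_N|U^p$. The remaining region contributes at most $CL^{-2}$ if $|x|\ge L\ge3$, because $U^p\le C|y|^{-n-2}$. It contributes $o(1)$ if $|x|\le L$, by H\"older's inequality. Now let $L\to\infty$.
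\end{proof}

\begin{lem}\label{l:liou}
Consider a uniform chain, and a variation of it in which the variations of the gaps $Y_{k+1}-Y_k$ and of the sizes $m_k$ are bounded in $k\in\Z$. If the first variations of all $S_k$ and $P_k$ vanish, then the variations of the gaps and of the sizes vanish.
\end{lem}

\begin{proof}
Let $\tau=P/|P|$. Write the variation of $m_k$ as $m(P)\upsilon_k$, and that of $Y_{k+1}-Y_k$ as $|J(P)|(v_k\tau+\eta_k)$, with $\eta_k\perp\tau$. Let $\bar v_{ij}$ and $\bar\eta_{ij}$ be the averages of $v_k$ and $\eta_k$ over the gaps between $i$ and $j$. Using \eqref{unif}, the linearized equations are
\begin{gather*}
2\zeta\upsilon_k=\sum_{j\ne k}\frac{\g(\upsilon_k+\upsilon_j)-s\bar v_{kj}}{|j-k|^s},\\
\sum_{i\le k<j}\frac{\g(\upsilon_i+\upsilon_j)-(s+1)\bar v_{ij}}{(j-i)^{s+1}}=0,\qquad\sum_{i\le k<j}\frac{\bar\eta_{ij}}{(j-i)^{s+1}}=0 .
\end{gather*}
This is a convolution system with a summable kernel. By Wiener's lemma, it has no nonzero bounded solution if its symbol is everywhere invertible.

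For $|\varphi|\le\pi/2$ and $l\ge1$ put
\[
C_l=\cos l\varphi,\qquad D_l=\frac{\sin l\varphi}{l\sin\varphi}=\frac1l\sum_{r=0}^{l-1}\cos(l-1-2r)\varphi ,
\]
and let $\langle A,B\rangle=\sum_{l\ge1}l^{-s}A_lB_l$. We insert multiples of $e^{2\sqrt{-1}\,k\varphi}$ for $\upsilon_k$ and of $e^{\sqrt{-1}\,(2k+1)\varphi}$ for $v_k$ and $\eta_k$. The symbol of the third equation is $\langle D,D\rangle\ge1$. Up to nonzero factors, the symbol of the first two is
\[
\begin{pmatrix}\zeta-s\langle C,C\rangle&s\langle C,D\rangle\\ s\langle C,D\rangle&-(s+1)\langle D,D\rangle\end{pmatrix}.
\]
Its determinant is $-\langle D,D\rangle\,\mathcal Q$, where
\[
\mathcal Q=\zeta+s\sum_{l\ge1}l^{-s}\sin^2l\varphi-s^2\min_{t\in\R}\langle C-tD,C-tD\rangle .
\]

We bound the minimum by taking $t=\cos\varphi$. The number $C_l-D_l\cos\varphi$ vanishes for $l=1$ and has modulus at most $2$. It also equals $\sin\varphi\,\frac{dD_l}{d\varphi}$, and
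\[
\Big|\frac{dD_l}{d\varphi}\Big|\le\frac1l\sum_{r=0}^{l-1}|l-1-2r|\le\frac l2 .
\]
Using the last bound for $2\le l\le5$, and the bound $2$ for $l\ge6$, we find
\[
\mathcal Q\ge1+s\sin^2\varphi\Big(1-\frac s4\sum_{l=2}^5l^{2-s}\Big)-\frac{4s^2\,5^{1-s}}{s-1}.
\]
The quantities $\frac s4\sum_{l=2}^5l^{2-s}$ and $4s^25^{1-s}/(s-1)$ decrease for $s\ge3$. At $s=3$ they equal $77/80$ and $18/25$. Hence $\mathcal Q\ge7/25$, and the symbol is invertible.
\end{proof}

\end{document}
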